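\documentclass{lmcs}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\pol}{K\langle\Gamma\rangle}
\newcommand{\rat}{K^{\mathrm{rat}}\langle\!\langle\Gamma\rangle\!\rangle}
\newcommand{\row}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title[Learning Weighted Transducers]{Learning Weighted Transducers in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Algorithms in the style of Angluin take rows of the Hankel matrix as the states of a weighted automaton, and Daviaud and Johnson have shown that this limits what they can learn. For weighted transducers, whose weights are linear combinations of output words, two states are enough to put a function out of reach. We show that all weighted transducers over the rationals or a finite field can nevertheless be learnt in deterministic polynomial time from the usual membership and equivalence queries. No determinism, bound on ambiguity, or alignment between input and output is assumed. For a target with $n$ states, the learner makes at most $n+1$ equivalence queries and returns an automaton with the least possible number of states. The idea is to replace the span of the rows by their \emph{hull}, the smallest module of minimal rank that contains them. This gives a terminating algorithm over every free ideal ring. For transducers, we show that hulls can be found by a non-commutative rank computation. It also follows that weighted transducers can be minimised in polynomial time.
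\end{abstract}

\maketitle

\section{Introduction}

Suppose that you are handed a program that rewrites text, such as a pronunciation model or a morphological analyser. You may run it on any input, and it returns a collection of possible outputs, each with a score. You are not told which part of an output came from which part of the input, and the first letter written may well depend on the last letter read. You would like a finite-state description of the program. Whenever you propose one, you are either told that it is right or shown an input on which it is wrong. We prove that, if the program is a weighted transducer, you can succeed in polynomial time.

\subsubsection*{\textbf{Automata learning:}}
The setting is that of Angluin~\cite{A87}, whose $L^*$-algorithm learns deterministic automata from membership and equivalence queries. It has been extended to automata weighted over a field~\cite{BV96,BBBKV00} and over a principal ideal domain~\cite{HKRS20}. Polynomial-time algorithms are known for $\mathbb Z$ and $\mathbb Q[x]$~\cite{BCSW24} and for number rings~\cite{AGPS25}. For other semirings, recent work studies when variants of $L^*$ terminate~\cite{OWSH24,BLS26}, or searches for hypotheses with an SMT solver~\cite{FBS26}.

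\subsubsection*{\textbf{Weighted transducers:}}
A weighted transducer is a nondeterministic finite automaton whose transitions read input, write output and carry a weight, here taken from a field. These machines are a standard tool in language and speech processing~\cite{M97}. They can be viewed as weighted automata over a non-commutative ring, whose elements are linear combinations of output words.

Active learning algorithms are known for subsequential transducers~\cite{V96,CPS21} and for deterministic two-tape acceptors~\cite{Y96}. Rational functions can be inferred from characteristic samples~\cite{BLN12}, and weighted transducers have been approached through a convex relaxation~\cite{BCQ13}. To our knowledge, no polynomial-time learning algorithm was known for the general model.

\subsubsection*{\textbf{Limits of the Angluin approach:}}
Daviaud and Johnson~\cite{DJ25} determine, over an arbitrary semiring, which functions are computed by automata whose states are rows of the Hankel matrix. They call these functions weakly guessable. They ask whether suitable states can be found for the remaining functions, possibly with stronger queries, and which functions can be learnt in polynomial time. One of their examples that is not weakly guessable is a transducer. Proposition~\ref{prop:notguess} below gives a weighted relative of it with two states.

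\subsubsection*{\textbf{Contributions:}}
Our main result (Theorem~\ref{thm:main}) is that \emph{every weighted transducer over $\mathbb Q$ or a finite field can be learnt in deterministic polynomial time}. The queries are the usual ones, every hypothesis is a transducer, and the final one has the least possible number of states as an automaton over the ring of weights. Thus, for a class on which rows and columns both fail, the states asked for in~\cite{DJ25} can be found efficiently and without stronger queries.

The proof has two parts. First, we give an algorithm in which the span of the rows is replaced by their hull, and show that it succeeds with at most $n+1$ equivalence queries over every free ideal ring (Theorem~\ref{thm:general}). The commutative free ideal rings are the principal ideal domains, so this extends the result of~\cite{HKRS20} to their non-commutative counterparts. Second, we show that for transducers a hull is determined by a subspace of a small vector space, and that this subspace can be found in polynomial time.

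As consequences, unambiguous transducers are learnable in polynomial time with weighted transducers as hypotheses (Corollary~\ref{cor:unamb}), and weighted transducers can be minimised in polynomial time (Corollary~\ref{cor:min}). Two points of scope should be kept in mind. As in~\cite{DJ25}, a membership query returns the whole value of the target on an input, not just the score of one output. Also, hypotheses may have negative coefficients even if the target has none.

Several ideas are borrowed. Taking a hull generalises the extraction of common factors from output words in Vilar's algorithm~\cite{V96}. Raising the rank first and repairing integrality afterwards is the strategy of~\cite{BCSW24,AGPS25}. The algebra in Section~\ref{sec:envelopes} belongs to Cohn's theory of free ideal rings~\cite{C06}, and Lemma~\ref{lem:structure} is a linear relative of the Schreier technique~\cite{L69} and of Takahasi's theorem on free groups~\cite{T51}. The equality between the least number of states and a rank of the Hankel matrix is in the tradition of Fliess~\cite{F74}, and we claim no novelty for it as a non-effective statement. The one deep algorithmic tool that we use is due to Ivanyos, Qiao and Subrahmanyam~\cite{IQS18}.

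\subsubsection*{\textbf{Structure of the paper:}}
Section~\ref{sec:prelim} fixes the model and shows why rows do not suffice. Section~\ref{sec:hulls} introduces hulls and the learning algorithm. Section~\ref{sec:poly} proves the polynomial bound and derives its consequences. Section~\ref{sec:conclusion} lists open questions. Routine computations with series are collected in Appendix~\ref{app:routine}.

\section{Learning weighted automata}\label{sec:prelim}

In this section we recall weighted automata, describe the two rings that correspond to transducers, and specify the queries.

\subsection{Weighted automata and specific rings}

Let $R$ be a non-zero ring, not necessarily commutative, and let $\Sigma$ be a finite alphabet.

\begin{defi}
A weighted automaton over $R$ with $n\geq 0$ states consists of a row $\alpha\in R^{1\times n}$, matrices $M(a)\in R^{n\times n}$ for $a\in\Sigma$, and a column $\eta\in R^{n\times1}$. For $w=a_1\cdots a_k$ put $M(w)=M(a_1)\cdots M(a_k)$. The automaton computes the function $f:\Sigma^*\to R$ given by $f(w)=\alpha M(w)\eta$.
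\end{defi}

\paragraph*{\textbf{Notations.}}
Unless stated otherwise, modules are left modules of row vectors, and $R$-linear maps are written on the right. We identify a finite list of rows with a matrix. The letter $K$ denotes $\mathbb Q$ or a fixed finite field, and $\Gamma$ is a finite output alphabet. We use $a$ for letters of $\Sigma$ and $c$ for letters of $\Gamma$.

\subsubsection*{\textbf{Specific rings and examples:}}
A \emph{series} is a formal sum $p=\sum_{v\in\Gamma^*}p(v)\,v$ with coefficients in $K$. Series are multiplied by concatenating words. The series with finite support form the ring $\pol$ of non-commutative \emph{polynomials}. A series is \emph{rational} if $v\mapsto p(v)$ is computed by a weighted automaton over $K$, and the rational series form a ring $\rat$. We call $\pol$ and $\rat$ the \emph{transducer rings}. Reversing words is an anti-automorphism of both. A square matrix of rational series whose constant term is invertible has an inverse with rational entries. See~\cite{BR11} for these facts.

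Consider a weighted transducer in which each transition reads one letter or writes one letter; longer labels can first be split. Let $M_a$ and $N_c$ be its transition matrices over $K$, let $\alpha$ and $\eta$ be its initial and final vectors, and put $E=(1-\sum_cN_c\,c)^{-1}$. Then $\alpha E$, $(M_aE)_{a\in\Sigma}$ and $\eta$ form an automaton over $\rat$ with the same states. The coefficient of $v$ in its value on $w$ is the total weight of the runs that read $w$ and write $v$. If every cycle of the transducer reads some input, the automaton is over $\pol$.

Elements of a transducer ring are always written as automata over $K$, with numbers in binary. The \emph{size} of an automaton over a transducer ring is the total length of its description, alphabets included. Substituting for each weight the automaton that describes it gives back a transducer of polynomial size.

\begin{exa}\label{ex:running}
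Our running example has $\Sigma=\{a\}$, $\Gamma=\{x,y\}$ and
\[
\alpha=\begin{pmatrix}1&1\end{pmatrix},\qquad
M(a)=\begin{pmatrix}x&0\\0&y\end{pmatrix},\qquad
\eta=\begin{pmatrix}1\\1\end{pmatrix}.
\]
It computes $f_1(a^k)=x^k+y^k$.
\end{exa}

\subsection{Learning with membership and equivalence queries}

A teacher knows a target $f:\Sigma^*\to R$, computed by an automaton with $n$ states. The learner knows $R$ and $\Sigma$, but not $n$, and may ask two kinds of query.
\begin{itemize}
\item \textbf{Membership:} given a word $w$, the teacher returns $f(w)$.
\item \textbf{Equivalence:} given an automaton over $R$, the teacher confirms that it computes $f$, or returns any word on which it does not.
\end{itemize}
Over a transducer ring, let $s$ be the size of the target automaton. The teacher may present $f(w)$ by any automaton over $K$ whose size is bounded by a fixed polynomial in $s+|w|$. One such automaton is obtained by unfolding the target along $w$. The teacher is free to minimise it, so the answer need reveal nothing beyond the series $f(w)$.

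\subsubsection*{\textbf{Hankel matrix:}}
The Hankel matrix of $f$ has entry $f(ut)$ in row $u\in\Sigma^*$ and column $t\in\Sigma^*$. We write $\row{u}$ for its row $u$, and $\row{u}_T$ for the restriction of that row to $T\subseteq\Sigma^*$. For finite sets of words $Q$ and $T$, we write $F(Q,T)$ for the submatrix with rows $Q$ and columns $T$.

By~\cite[Section~3]{DJ25}, $f$ is \emph{weakly guessable} exactly when finitely many rows generate all rows by left-linear combinations. It is \emph{weakly co-guessable} when the same holds for columns and right-linear combinations.

\begin{prop}\label{prop:notguess}
Over either transducer ring, $f_1$ is neither weakly guessable nor weakly co-guessable.
\end{prop}

\begin{proof}
If $f_1$ were weakly guessable, then $\row{a^k}=\sum_{i<k}p_i\row{a^i}$ for some $k\geq1$ and some series $p_i$. In column $a$ this reads
\[
x^{k+1}+y^{k+1}=\sum_{i<k}p_i\,(x^{i+1}+y^{i+1}).
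\]
Separating words according to their last letter gives $x^k=\sum_ip_ix^i$ and $y^k=\sum_ip_iy^i$. Let $\theta(p)$ be the sum of the coefficients in $p$ of the words of length $k$ that begin with $x$. For $i<k$ we have $\theta(p_ix^i)=\theta(p_iy^i)$. Hence $1=\theta(x^k)=\theta(y^k)=0$, a contradiction. The statement about columns follows by reversing words.
\end{proof}

\subsubsection*{\textbf{Arising questions:}}
The rows of the Hankel matrix of $f_1$ lie in a module of rank two, although the submodule that they generate is not finitely generated. A learner therefore has to deal with three questions.
\begin{itemize}
\item Which module containing the observed rows should supply the states, and why is it stable under reading a letter?
\item Why does this module change only a few times?
\item How can it be computed, when a single entry of the table may contain exponentially many output words?
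\end{itemize}
Section~\ref{sec:hulls} answers the first question and Section~\ref{sec:poly} the other two.

\section{Hulls and hypothesis automata}\label{sec:hulls}

In this section we give the learning algorithm over a general class of rings, leaving aside the cost of the operations.

\subsection{Inner rank and envelopes}\label{sec:envelopes}

A ring $R$ is a \emph{semifir} if every finitely generated submodule $N$ of a free left or right module is free, and all bases of $N$ have the same size $\rk N$. Throughout this section $R$ is a semifir, and all index sets are finite. The statements of this subsection have mirror images for right modules of columns.

\begin{lem}\label{lem:rank}
Let $N\subseteq R^I$ and $N'\subseteq R^J$ be finitely generated, and let $\varphi:N\to R^J$ be linear.
\begin{enumerate}
\item We have $\rk(N\varphi)\leq\rk N$, with equality if and only if $\varphi$ is injective.
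\item The module $X=\{x\in N: x\varphi\in N'\}$ is finitely generated, and
\[
\rk X+\rk(N\varphi+N')=\rk N+\rk N'.
\]
\end{enumerate}
\end{lem}

\begin{proof}
A surjection between finitely generated free modules splits. Its kernel is therefore finitely generated, hence free, and the ranks of kernel and image add up to that of the domain. For (1), apply this to $\varphi$. For (2), apply it to the map $(x,y)\mapsto x\varphi-y$ from $N\oplus N'$ onto $N\varphi+N'$, whose kernel is isomorphic to $X$.
\end{proof}

\begin{defi}
Let $A$ be a finite list of rows in $R^I$. Its \emph{inner rank} $\rho(A)$ is the least rank of a finitely generated submodule of $R^I$ containing $A$. A submodule attaining this minimum is an \emph{envelope} of $A$. A row $x$ \emph{depends on} $A$ if it lies in some envelope of $A$, that is, if $\rho(A\cup\{x\})=\rho(A)$.
\end{defi}

Equivalently, $\rho(A)$ is the least $r$ such that $A=LB$ for a matrix $L$ with $r$ columns and a matrix $B$ with $r$ rows. So the inner rank is the same for rows and for columns, and it does not increase on passing to a submatrix. Only the zero row depends on the empty list.

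\begin{lem}\label{lem:depend}
Let $A\subseteq R^I$ and $A'\subseteq R^J$ be finite.
\begin{enumerate}
\item The sum and the intersection of two envelopes of $A$ are envelopes of $A$. In particular, any finitely many rows that depend on $A$ lie in a common envelope.
\item Let $\varphi:R^I\to R^J$ be linear, and suppose that every row of $A\varphi$ depends on $A'$. If $x$ depends on $A$, then $x\varphi$ depends on $A'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma~\ref{lem:rank}(2), applied to an inclusion map, the ranks of the sum and the intersection add up to $2\rho(A)$. Both modules contain $A$, so both have rank $\rho(A)$.

(2) Take an envelope $N$ of $A$ containing $x$, and an envelope $N'$ of $A'$ containing $A\varphi$. The module $X$ of Lemma~\ref{lem:rank}(2) contains $A$, so $\rk X\geq\rk N$. Hence $\rk(N\varphi+N')\leq\rk N'$. Thus $N\varphi+N'$ is an envelope of $A'$, and it contains $x\varphi$.
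\end{proof}

\begin{defi}
A semifir is \emph{admissible} if no finite list of rows has an infinite strictly ascending or strictly descending chain of envelopes. In that case, by Lemma~\ref{lem:depend}(1), every finite list $A$ has a smallest envelope. We call it the \emph{hull} of $A$ and write $\hull(A)$.
\end{defi}

A \emph{free ideal ring} is a ring in which every left ideal and every right ideal is free of unique rank. Examples are principal ideal domains, skew fields, free algebras, and group algebras of free groups over a field. Such a ring is a semifir, and for each $r$ its free modules satisfy the ascending chain condition on submodules with at most $r$ generators~\cite[Chapter~2]{C06}.

\begin{prop}\label{prop:fir}
Every free ideal ring is admissible.
\end{prop}

\begin{proof}
Ascending chains are covered by the condition just quoted. Let $N_1\supseteq N_2\supseteq\cdots$ be envelopes of $A$, let $r=\rho(A)$, and let the rows of $B_i$ be a basis of $N_i$. Write $A=L_iB_i$ and $B_{i+1}=C_iB_i$, so that $L_i=L_{i+1}C_i$. The right modules generated by the $r$ columns of the $L_i$ form an ascending chain. So for large $i$ we have $L_{i+1}=L_iC'$ for some $C'$, and thus $L_i=L_iC'C_i$.

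The columns of $L_i$ generate a module containing the columns of $A$, whose rank is therefore $r$. By Lemma~\ref{lem:rank}(1) they are independent, and so $C'C_i=1$. Then $B_i=C'B_{i+1}$ and $N_i=N_{i+1}$.
\end{proof}

Over a principal ideal domain, the hull of $A$ is just its span. In general it is larger.

\begin{exa}\label{ex:hull}
Let $R=\mathbb Q\langle x,y\rangle$, and let $A$ consist of $(1,1)$, $(x,y)$ and $(x^2,y^2)$. Then $\rho(A)=2$. An envelope of $A$ has the form $R(1,1)\oplus R(p,0)$, where the left ideal $Rp$ contains $x-y$ and $x^2-y^2$. By considering degrees, $p$ is a non-zero scalar or a scalar multiple of $x-y$. Since $x^2-y^2\notin R(x-y)$, the first case holds. So $\hull(A)=R^2$, although $A$ does not span $R^2$.
\end{exa}

\subsection{Hull automata}

From now on $R$ is admissible, and $f$ is computed by an automaton $(\alpha,M,\eta)$ with $n$ states. We abbreviate $\rho(F(Q,T))$ to $\rho(Q,T)$. Since $f(qt)=(\alpha M(q))(M(t)\eta)$, we always have
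\begin{equation}\label{eq:rankbound}
\rho(Q,T)\leq n.
\end{equation}

\begin{defi}
A \emph{frame} of order $r$ is a pair $(P,T)$ of sets of words with $|P|=|T|=\rho(P,T)=r$. Put $T^+=\{\eps\}\cup T\cup\Sigma T$. A finite set $Q\supseteq P\cup\{\eps\}$ is \emph{closed} for this frame if $\rho(Q,T^+)=r$ and
\[
\row{qa}_{T^+}\in\hull(F(Q,T^+))\qquad\text{for all $q\in Q$ and $a\in\Sigma$.}
\]
\end{defi}

Define linear maps $\pi,\sigma_a:R^{T^+}\to R^T$ by $(x\pi)_t=x_t$ and $(x\sigma_a)_t=x_{at}$. For every word $u$,
\begin{equation}\label{eq:shift}
\row{u}_{T^+}\,\sigma_a=\row{ua}_{T^+}\,\pi.
\end{equation}

\begin{lem}\label{lem:stable}
Let $Q$ be closed for a frame $(P,T)$ of order $r$, and let $N=\hull(F(Q,T^+))$.
\begin{enumerate}
\item The map $\pi$ is injective on every envelope of $F(Q,T^+)$.
\item We have $N\sigma_a\subseteq N\pi$ for all $a\in\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
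(1) An envelope has rank $r$. Its image contains the rows of $F(P,T)$, and so has rank at least $r$. Now use Lemma~\ref{lem:rank}(1).

(2) Let $X=\{x\in N:x\sigma_a\in N\pi\}$. By~\eqref{eq:shift} and closedness, $X$ contains the rows of $F(Q,T^+)$. The module $N\sigma_a+N\pi$ contains the rows of $F(P,T)$, so its rank is at least $r$. Lemma~\ref{lem:rank}(2) now gives $\rk X\leq r$. Thus $X$ is an envelope contained in the hull, and so $X=N$.
\end{proof}

\begin{defi}\label{def:hullaut}
In the situation of Lemma~\ref{lem:stable}, let the $r$ rows of $B$ be a basis of $N$. The \emph{hull automaton} $(\alpha',M',\eta')$ has $r$ states and is determined by
\[
\row{\eps}_{T^+}=\alpha'B,\qquad B\sigma_a=M'(a)\,(B\pi),\qquad \eta'=\text{column $\eps$ of $B$}.
\]
\end{defi}

The matrices $M'(a)$ exist and are unique by Lemma~\ref{lem:stable}. The next lemma shows that a hull automaton can be wrong only because the frame is too small.

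\begin{lem}\label{lem:counter}
Suppose that the hull automaton is wrong on a word $z$. Let $Q'$ consist of $Q$ and all prefixes of $z$. Then $\rho(Q',T^+)>r$.
\end{lem}

\begin{proof}
Otherwise $F(Q',T^+)$ has an envelope $N'$ of rank $r$. This is also an envelope of $F(Q,T^+)$, so it contains $N$, and $\pi$ is injective on it. We show by induction that $\row{u}_{T^+}=\alpha'M'(u)B$ for every prefix $u$ of $z$. For $u=\eps$ this is the definition of $\alpha'$. If it holds for $u$, and $ua$ is a prefix of $z$, then by~\eqref{eq:shift}
\[
\row{ua}_{T^+}\,\pi=\alpha'M'(u)B\sigma_a=\alpha'M'(ua)B\pi.
\]
Both $\row{ua}_{T^+}$ and $\alpha'M'(ua)B$ lie in $N'$, so they are equal. Taking $u=z$ and column $\eps$ gives $f(z)=\alpha'M'(z)\eta'$, a contradiction.
\end{proof}

\subsection{The learning algorithm}

The algorithm is given in Figure~\ref{fig:algo}. Entries of the Hankel matrix are obtained by membership queries. A \emph{phase} is the part of an execution from one Restart step to the next, or to the end.

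\begin{figure}[ht]
\hrule\smallskip
\flushleft\textbf{Learning Algorithm}
\smallskip\hrule\medskip
\textbf{Initialisation:} Set $P=T=\emptyset$.\\[3pt]
\textbf{Restart:} Set $r=|T|$ and $Q=P\cup\{\eps\}$.\\[3pt]
\textbf{Rank:} If $\rho(Q,T^+)>r$, find $u\in Q$ and $t\in T^+$ with $\rho(P\cup\{u\},T\cup\{t\})=r+1$. As long as some non-empty factor of $u$ can be deleted with this equality remaining true, delete it. Add $u$ to $P$, add $t$ to $T$, and go to Restart.\\[3pt]
\textbf{Closure:} If $\row{qa}_{T^+}\notin\hull(F(Q,T^+))$ for some $q\in Q$ and $a\in\Sigma$, add one such word $qa$ to $Q$ and go to Rank.\\[3pt]
\textbf{Test:} Submit the hull automaton. If it is correct, return it. Otherwise add all prefixes of the counter-example to $Q$ and go to Rank.
\medskip\hrule
\caption{Learning with hulls.}\label{fig:algo}
\end{figure}

The deletion of factors is not needed for termination. It prevents the lengths of words from compounding from one phase to the next.

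\begin{lem}\label{lem:frame}
The Rank step is well defined, and $(P,T)$ is always a frame in which every word has length less than $n$.
\end{lem}

\begin{proof}
Suppose that $(P,T)$ is a frame of order $r$ and that $\rho(Q,T^+)>r$. Since $\rho(P,T^+)=r$, Lemma~\ref{lem:depend}(1) gives $u\in Q$ with $\rho(P\cup\{u\},T^+)=r+1$. Since $\rho(P\cup\{u\},T)=r$, the same lemma for columns gives the required $t\in T^+$. So the new pair is a frame of order $r+1$, and $r+1\leq n$ by~\eqref{eq:rankbound}.

The first word put into $T$ is $\eps$, and each later one is a letter followed by an earlier one. So the words of $T$ have length less than $|T|\leq n$.

It remains to show that a factor of $u$ can be deleted whenever $|u|\geq n$. Put $T'=T\cup\{t\}$. The equality in the Rank step says that $\row{u}_{T'}$ does not depend on $F(P,T')$. Let $u_i$ be the prefix of $u$ of length $i$, and let $v_i=\alpha M(u_i)\in R^n$ for $0\leq i\leq n$. These $n+1$ rows have inner rank at most $n$, so some $v_j$ depends on $\{v_i:i<j\}$. Write $u=u_jw$ and consider the linear map
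\[
\varphi:R^n\to R^{T'},\qquad v\varphi=\bigl(vM(wt')\eta\bigr)_{t'\in T'}.
\]
It sends $v_i$ to $\row{u_iw}_{T'}$, and in particular $v_j$ to $\row{u}_{T'}$. By Lemma~\ref{lem:depend}(2), there is $i<j$ such that $\row{u_iw}_{T'}$ does not depend on $F(P,T')$. So $u$ can be replaced by the shorter word $u_iw$.
\end{proof}

\begin{thm}\label{thm:general}
Let $R$ be an admissible ring, for instance a free ideal ring, and let $f$ be computed by an automaton over $R$ with $n$ states. The algorithm in Figure~\ref{fig:algo} terminates after at most $n+1$ equivalence queries. It returns an automaton computing $f$ with the least possible number of states.
\end{thm}

\begin{proof}
The order of the frame starts at $0$, increases with each phase, and is at most $n$. So there are at most $n+1$ phases. By Lemma~\ref{lem:counter}, a counter-example ends the phase at the next Rank step. Hence each phase contains at most one equivalence query.

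Suppose that the Closure step adds a word and the next Rank step does not end the phase. The new hull has rank $r$ and contains the old rows, so it contains the old hull. It is strictly larger, as it contains the new row. Therefore the successive hulls in a phase form a strictly ascending chain of envelopes of $F(P,T^+)$. This chain is finite, and the algorithm terminates.

The automaton returned is correct and has $r$ states. By~\eqref{eq:rankbound}, applied to any automaton for $f$, no automaton with fewer states computes $f$.
\end{proof}

\begin{exa}
Run the algorithm on $f_1$ over $\mathbb Q\langle x,y\rangle$. Without any equivalence query it reaches the frame $P=T=\{\eps,a\}$. On $T^+=\{\eps,a,aa\}$ the row of $a^k$ is $x^kg+y^kh$, where $g=(1,x,x^2)$ and $h=(1,y,y^2)$. The Closure step adds $aa$ to $Q$. By Example~\ref{ex:hull} the hull is then $Rg\oplus Rh$, which contains all further rows. In the basis $g,h$, the hull automaton is the automaton of Example~\ref{ex:running}.
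\end{exa}

\section{Polynomial time for transducers}\label{sec:poly}

In this section $R$ is one of the two transducer rings. We show directly that $R$ is admissible, with a polynomial bound on chains of envelopes, and then compute hulls.

\subsection{Derivatives}

For $c\in\Gamma$, the \emph{derivative} $\partial_cp$ of a series is defined by $(\partial_cp)(v)=p(cv)$. We apply derivatives and the constant term $p\mapsto p(\eps)$ to rows entrywise. Every $x\in R^I$ satisfies
\begin{equation}\label{eq:expand}
x=x(\eps)+\sum_{c\in\Gamma}c\,\partial_cx,
\end{equation}
and this is the only way to write $x$ as a constant row plus a sum $\sum_cc\,x_c$.

A \emph{derivative space} is a finite-dimensional $K$-subspace $W\subseteq R^I$ closed under all $\partial_c$. Every finite list of rows lies in one, whose dimension is at most the total number of states of the automata describing its entries. For a subspace $U\subseteq W$ put
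\[
U^0=\{u\in U: u(\eps)=0\text{ and }\partial_cu\in U\text{ for all }c\},\qquad
\delta(U)=\dim U-\dim U^0.
\]
By~\eqref{eq:expand}, elements of $U^0$ can be expressed in terms of their derivatives. This suggests that $\delta(U)$ counts the generators needed for the module $RU$ generated by $U$.

\begin{lem}\label{lem:structure}
Let $W\subseteq R^I$ be a derivative space.
\begin{enumerate}
\item For every subspace $U\subseteq W$, the module $RU$ is generated by $\delta(U)$ elements of $U$.
\item The ring $R$ is a semifir.
\item If $N\subseteq R^I$ is finitely generated, then $\delta(N\cap W)\leq\rk N$. If equality holds, then $N=R(N\cap W)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a complement $V$ of $U^0$ in $U$. If $R=\pol$, choose it one degree at a time, so that the projections of $U=V\oplus U^0$ onto its two summands do not increase degrees. For $u\in U$ write $u=\beta(u)+u'$ with $\beta(u)\in V$ and $u'\in U^0$, and put $D_c(u)=\partial_cu'\in U$. Then $u=\beta(u)+\sum_cc\,D_c(u)$. Iterating gives
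\begin{equation}\label{eq:coeffs}
u=\sum_{v\in\Gamma^*}v\,\beta(D_v(u)),\qquad\text{where }D_{c_1\cdots c_\ell}=D_{c_\ell}\circ\cdots\circ D_{c_1}.
\end{equation}
Indeed, the remainder after $\ell$ iterations involves only words of length at least $\ell$.

Fix a $K$-basis $b_1,\dots,b_{\delta(U)}$ of $V$. By~\eqref{eq:coeffs} we have $u=\sum_ip_ib_i$, where $p_i(v)$ is the $i$-th coordinate of $\beta(D_v(u))$. So $p_i$ is computed by an automaton over $K$ with state space $U$ and transition maps $D_c$. If $R=\pol$, the maps $D_c$ lower degrees, so $p_i$ is a polynomial. In both cases $p_i\in R$.

(2) Let $N\subseteq R^I$ be finitely generated. Take a derivative space $W'$ containing its generators, and apply (1) to $U=N\cap W'$. The resulting $b_i$ generate $N$, and we claim that they are independent. Suppose that $\sum_ip_ib_i=0$, and put
\[
b=\sum_ip_i(\eps)\,b_i\in V,\qquad x_c=\sum_i(\partial_cp_i)\,b_i\in N.
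\]
Then $b=-\sum_cc\,x_c$. So $b(\eps)=0$ and $\partial_cb=-x_c\in N\cap W'=U$, which means that $b\in V\cap U^0=0$. Hence every $p_i(\eps)$ is zero, and $\sum_i(\partial_cp_i)b_i=0$ for every $c$. By induction on the length of words, all coefficients of the $p_i$ vanish. Thus $N$ is free.

Put $\Gamma N=\sum_cc\,N$. The size of any basis of $N$ is $\dim_KN/\Gamma N$, so the rank is unique. Right modules are handled by reversing words.

(3) Let $U=N\cap W$. By~\eqref{eq:expand} we have $U\cap\Gamma N=U^0$. So $U/U^0$ embeds in $N/\Gamma N$, which gives the inequality. If equality holds, then $N=U+\Gamma N$.

Suppose first that $R=\rat$, and let the rows of $B$ be a basis of $N$. Then $B=Y+CB$, where the rows of $Y$ lie in $U$ and $C$ has constant term zero. So $B=(1-C)^{-1}Y$, and $N=RU$.

Now suppose that $R=\pol$, and let $x\in N$. Starting from $x_\eps=x$, choose $u_v\in U$ and $x_{vc}\in N$ with $x_v=u_v+\sum_cc\,x_{vc}$. Then $x_{vc}=\partial_cx_v-\partial_cu_v$. Since $W$ is closed under derivatives, induction shows that $x_v$ differs by an element of $W$ from the derivative of $x$ along $v$. For $|v|=\ell>\deg x$ that derivative is zero, so $x_v\in N\cap W=U$. Hence
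\[
x=\sum_{|v|<\ell}v\,u_v+\sum_{|v|=\ell}v\,x_v\in RU.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:chains}
Let $A$ be a finite list of rows in a derivative space $W$. Every envelope $N$ of $A$ satisfies $\delta(N\cap W)=\rho(A)$ and $N=R(N\cap W)$. Consequently, a chain of distinct envelopes of $A$ has at most $\dim W+1$ members, and $R$ is admissible.
\end{prop}

\begin{proof}
The module $R(N\cap W)$ contains $A$, so parts (1) and (3) of Lemma~\ref{lem:structure} give
\[
\rho(A)\leq\delta(N\cap W)\leq\rk N=\rho(A).
\]
By (3) again, $N=R(N\cap W)$. So distinct envelopes meet $W$ in distinct subspaces.
\end{proof}

\subsection{Computing hulls}

Proposition~\ref{prop:chains} turns the search for a hull into a search among the subspaces of $W$. We use the following theorem to carry it out. For linear maps $\varphi_1,\dots,\varphi_h:E\to E'$ between finite-dimensional $K$-spaces and a subspace $Z\subseteq E$, write
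\[
\Phi(Z)=\sum_i\varphi_i(Z),\qquad g(Z)=\dim Z-\dim\Phi(Z).
\]

\begin{thm}[{\cite[Theorem~1.5]{IQS18}}]\label{thm:iqs}
Given square matrices $\varphi_1,\dots,\varphi_h$ of order $e$, over $\mathbb Q$ or over a finite field whose size is at least a fixed polynomial in $e$, a subspace $Z$ maximising $g(Z)$ can be computed in deterministic polynomial time.
\end{thm}

The maximum is $e$ minus the non-commutative rank of the matrices~\cite{FR04}. Over $\mathbb Q$, the first polynomial-time algorithm for this value was given in~\cite{GGOW20}. We need one particular maximiser.

\begin{lem}\label{lem:least}
For any linear maps $\varphi_i:E\to E'$ over $K$, there is a smallest subspace maximising $g$, and it can be computed in deterministic polynomial time.
\end{lem}

\begin{proof}
We have $\Phi(Z+Z')=\Phi(Z)+\Phi(Z')$ and $\Phi(Z\cap Z')\subseteq\Phi(Z)\cap\Phi(Z')$. Hence $g(Z+Z')+g(Z\cap Z')\geq g(Z)+g(Z')$. So the maximisers are closed under intersection, and there is a smallest one, $Z_*$. With $d=\dim E'+1$, it is the unique maximiser of
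\[
d\,g(Z)-\dim\Phi(Z)=d\dim Z-(d+1)\dim\Phi(Z).
\]

Consider the maps $\varphi_i\otimes\psi:E\otimes K^d\to E'\otimes K^{d+1}$, where $\psi$ ranges over the matrix units. Let $Y$ be a subspace of $E\otimes K^d=E^d$, and let $Z$ be the span of all components of its elements. Then $Y\subseteq Z\otimes K^d$, and the images of $Y$ under these maps span $\Phi(Z)\otimes K^{d+1}$. So the only maximiser for the new maps is $Z_*\otimes K^d$.

We make the new matrices square by padding with zeros and apply Theorem~\ref{thm:iqs}. Any coordinates added to the domain belong to every maximiser and are discarded. If $K$ is finite and too small, we work over an extension of polynomial size. The answer there is unique, hence invariant under the Galois group, so its reduced echelon basis has entries in $K$. It is then also the answer over $K$.
\end{proof}

\begin{prop}\label{prop:compute}
The following can be done in deterministic polynomial time.
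\begin{enumerate}
\item Given a matrix $A$ over $R$, compute $\rho(A)$, a matrix $B$ whose rows are a basis of $\hull(A)$, and the matrix $L$ with $A=LB$.
\item Given a matrix $B$ with $r$ rows and inner rank $r$, and a row $x$, decide whether $x=yB$ for some $y\in R^r$, and if so find $y$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Compute the smallest derivative space $W$ containing $A$ (Appendix~\ref{app:routine}). Let $KA$ be the $K$-span of the rows of $A$, and put $E=\{x\in W:x(\eps)=0\}$. For a subspace $Z\subseteq E$ define
\[
U(Z)=KA+Z+\sum_c\partial_cZ,\qquad \kappa(Z)=\dim U(Z)-\dim Z.
\]
Since $Z\subseteq U(Z)^0$, Lemma~\ref{lem:structure}(1) gives
\begin{equation}\label{eq:cost}
\rho(A)\leq\rk\bigl(RU(Z)\bigr)\leq\delta(U(Z))\leq\kappa(Z).
\end{equation}
Let $N=\hull(A)$ and $Z_1=(N\cap W)^0$. Then $U(Z_1)\subseteq N\cap W$, so $\kappa(Z_1)\leq\delta(N\cap W)=\rho(A)$ by Proposition~\ref{prop:chains}. Thus the minimum of $\kappa$ is $\rho(A)$, and $Z_1$ attains it.

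The inclusion and the derivatives $\partial_c$ induce linear maps $E\to W/KA$. For these maps, $\kappa(Z)=\dim KA-g(Z)$. So Lemma~\ref{lem:least} finds the smallest minimiser $Z_*$ of $\kappa$, and with it $\rho(A)$. Put $U=U(Z_*)$. By~\eqref{eq:cost}, $RU$ is an envelope of $A$ and $\delta(U)=\rho(A)$. Since $Z_*\subseteq Z_1$, we have $RU\subseteq N$, and therefore $RU=N$.

The proof of Lemma~\ref{lem:structure}(1) now supplies $\rho(A)$ generators of $N$. They form a basis by Lemma~\ref{lem:rank}(1). The rows of $A$ lie in $U$, so~\eqref{eq:coeffs} provides automata for the entries of $L$.

(2) Apply (1) to $B\cup\{x\}$. If its inner rank exceeds $r$, answer no. Otherwise we obtain a basis $B'$ of its hull, with $B=LB'$ and $x=y'B'$. If $x\in R^rB$, then $R^rB$ is that hull, so $L$ relates two bases and is invertible over $R$. Conversely, if $L$ is invertible over $R$, then $x=(y'L^{-1})B$.

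It remains to test whether $L$ is invertible. The matrix $L(\eps)$ over $K$ must be invertible, and then we can compute the unique inverse of $L$ over $\rat$. If $R=\pol$, we check in addition that its entries are polynomials. Both tasks take polynomial time (Appendix~\ref{app:routine}).
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $K$ be $\mathbb Q$ or a finite field, and let $R$ be $\pol$ or $\rat$. There is a deterministic learner with the following properties, for every target $f:\Sigma^*\to R$ computed by an automaton with $n$ states and size $s$.
\begin{enumerate}
\item It returns an automaton over $R$ computing $f$ with the least possible number of states.
\item It makes at most $n+1$ equivalence queries, each on an automaton over $R$ with at most $n$ states and of size polynomial in $s$.
\item Its running time is polynomial in $s$ and the length $m$ of the longest counter-example.
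\end{enumerate}
\end{thm}

\begin{proof}
We use the algorithm in Figure~\ref{fig:algo}. By Proposition~\ref{prop:chains}, Theorem~\ref{thm:general} applies. This gives (1), and the bounds in (2) on the numbers of queries and states.

Fix a phase. By Lemma~\ref{lem:frame}, the matrix $F(P,T^+)$ has at most $n$ rows and $1+n+n|\Sigma|$ columns, and its entries are values of $f$ on words of length at most $2n$. So its rows lie in a derivative space whose dimension is at most $D$, for a bound $D$ polynomial in $s$ and independent of the phase. The hulls in the phase form a strictly ascending chain of envelopes of this matrix. By Proposition~\ref{prop:chains}, the Closure step adds at most $D+1$ words.

Until a counter-example arrives, $Q$ therefore has at most $n+D+2$ words, each of length at most $n+D+1$. A counter-example adds at most $m+1$ words of length at most $m$, and the phase ends at the next Rank step. That step needs polynomially many inner rank computations, since there are at most $|u|$ deletions and $O(|u|^2)$ candidates for each.

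Inner ranks, hulls and the tests of the Closure step are computed by Proposition~\ref{prop:compute}. So is the hull automaton. Here part (2) of that proposition applies to $B\pi$, because $F(P,T)$ is a left multiple of $B\pi$ and hence $\rho(B\pi)=r$.

Each of these computations starts from answers of the teacher and composes a bounded number of polynomial-time procedures. Only sets of words are passed from one step to the next, so the sizes of numbers and automata do not accumulate. This proves (3). Finally, a hypothesis is always built before the counter-example of its phase arrives, from a table of size polynomial in $s$. This completes (2).
\end{proof}

\subsection{Consequences for familiar transducers}

A transducer without weights is \emph{unambiguous} if every input has at most one accepting run. We take each transition to read one letter and write a word, and allow words to be written at the start and at the end of a run. Such transducers compute exactly the rational partial functions $\Sigma^*\to\Gamma^*$.

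\begin{cor}\label{cor:unamb}
A partial function $\tau$ computed by an unambiguous transducer with $n$ states can be learnt in polynomial time from queries for $\tau(w)$ and at most $n+1$ equivalence queries. The hypotheses are automata over $\pol$ with at most $n$ states, and $\tau$ can be evaluated in polynomial time from the final one.
\end{cor}

\begin{proof}
Viewed as an automaton over $\pol$, the transducer computes $\tau(w)$ where this is defined, and $0$ elsewhere. Apply Theorem~\ref{thm:main}. To evaluate $\tau(w)$, build an automaton over $K$ for the value of the hypothesis on $w$, and look for a word with non-zero coefficient (Appendix~\ref{app:routine}).
\end{proof}

\begin{rem}
For a single-valued target, one could instead encode output words as numbers and use the algorithm for fields. That produces an arithmetic program and not a transducer. Nor does it extend to linear combinations of words: for $|\Gamma|\geq2$ the ring $\pol$ satisfies no polynomial identity, so it embeds in no matrix ring over a field.
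\end{rem}

The theorem also covers ambiguous transducers, provided that the teacher reports the number of runs for each output. If only the set of outputs is reported, the weights lie in the semiring $\mathcal P_{\rm fin}(\Gamma^*)$ considered in~\cite{DJ25}. The problem then includes learning nondeterministic automata, which is impossible in polynomial time under standard cryptographic assumptions~\cite{AK95}.

Equivalence of weighted transducers over a field is decidable~\cite{HK91}, in polynomial time~\cite{W13,ACM24}. So the learner can serve as a minimisation algorithm. We include a short equivalence test, since we need counter-examples.

\begin{cor}\label{cor:min}
Given an automaton over $\pol$ or $\rat$, an equivalent automaton over the same ring with the least possible number of states can be computed in deterministic polynomial time.
\end{cor}

\begin{proof}
We play the teacher in Theorem~\ref{thm:main}. To answer an equivalence query, form an automaton $(\alpha,M,\eta)$ with at most $2n$ states for the difference between target and hypothesis, and put $v_u=\alpha M(u)$. Examine words in breadth-first order, starting from $\eps$. Keep $u$ if $v_u$ does not depend on the rows kept so far, and examine the words $ua$ only if $u$ is kept. At most $2n$ words are kept, each of length less than $2n$, so this takes polynomial time.

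Let $A$ be the final list of rows. By Lemma~\ref{lem:depend}(2) for the identity map, $v_\eps$ and the rows of every $AM(a)$ depend on $A$. By the same lemma for the maps $M(a)$ and induction, every $v_u$ depends on $A$. If $A\eta=0$, one more application, with $A'$ empty, gives $v_u\eta=0$ for all $u$. Otherwise one of the words kept is a counter-example.
\end{proof}

Figure~\ref{fig:table} places the transducer rings among some familiar semirings.

\begin{figure}[ht]
\centering
\begin{tabular}{lcl}
\toprule
Weights & All targets weakly guessable & Polynomial-time learning\\
\midrule
$\mathbb Q$, finite fields & Yes & Yes \cite{BV96,BBBKV00}\\
$\mathbb Z$, $\mathbb Q[x]$ & Yes & Yes \cite{BCSW24}\\
Number rings & Yes & Yes \cite{AGPS25}\\
$\pol$ & No ($f_1$) & Yes (Theorem~\ref{thm:main})\\
$\rat$ & No ($f_1$) & Yes (Theorem~\ref{thm:main})\\
$\mathcal P_{\rm fin}(\Gamma^*)$ & No \cite{DJ25} & No, conditionally \cite{AK95}\\
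\bottomrule
\end{tabular}
\caption{Guessability and efficient learning, for $|\Gamma|\geq2$.}\label{fig:table}
\end{figure}

\section{Conclusion and open questions}\label{sec:conclusion}

Over free ideal rings, the failure of rows to generate a finitely generated module is no obstacle to learning. The hull supplies the missing states, and for weighted transducers it does so in polynomial time.

Several questions remain. First, suppose that a membership query returns only the coefficient of one output word in $f(w)$. We do not know whether weighted transducers are then learnable in polynomial time. Second, with two or more output tapes the ring of weights is no longer a semifir, and a replacement for the hull is needed. Third, Theorem~\ref{thm:general} covers outputs in a free group, but we have not bounded its running time there. Finally, we minimise the number of states over the ring of weights, and keep the weights themselves of polynomial size. It would be interesting to know the complexity of minimising the number of states of the transducer obtained by expanding those weights.

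\appendix

\section{Computing with series}\label{app:routine}

We record why the standard operations used in Section~\ref{sec:poly} take polynomial time, including over $\mathbb Q$. The constructions are those of~\cite[Chapters~1 and~2]{BR11}.

\subsubsection*{\textbf{Derivative spaces:}}
Given a matrix $A$ over $R$, take the direct sum of the automata for its entries, with $e$ states in all. Give it one initial vector for each row of $A$ and one final vector for each column. Every vector of $K^e$ then represents a row of series, and the transition matrix of $c$ represents $\partial_c$. The smallest derivative space $W$ containing $A$ is the reachable subspace, modulo the vectors that represent zero.

Breadth-first search, forwards and backwards, gives a basis of the reachable subspace and equations for the vectors that represent zero. Both come from products of fewer than $e$ transition matrices, so their entries have polynomial size. Gaussian elimination then gives a basis of $W$, the matrices of the $\partial_c$ and of the constant term, and the coordinates of the rows of $A$. For a single non-zero series, one of the words kept by the forward search has a non-zero coefficient.

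\subsubsection*{\textbf{Degrees:}}
An element of $W$ has degree less than $\ell$ exactly when it is killed by all compositions of $\ell$ derivatives. A spanning set for these compositions is found one length at a time, keeping a maximal linearly independent set at each length. The kernels form an ascending chain that is constant from $\ell=\dim W$ onwards. So we can compute the filtration of $W$ by degree, and decide whether an element is a polynomial.

For the complement $V$ in Lemma~\ref{lem:structure}(1), we compute bases of $U$ and $U^0$ intersected with each term of this filtration, and select vectors from these bases in order of degree. All vectors selected have polynomial size.

\subsubsection*{\textbf{Products and inverses:}}
Automata for sums and products of matrices over $R$ are given by the usual block constructions. If $L(\eps)$ is invertible, write $L=L(\eps)(1-C)$, where $C$ has constant term zero. Then $L^{-1}=\bigl(\sum_{j\geq0}C^j\bigr)L(\eps)^{-1}$. To compute the sum, take one copy of the automaton for each entry of $C$, and allow a run that ends in the copy for $C_{ij}$ to continue in the copy for any $C_{jk}$. The resulting automaton has polynomial size.

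\end{document}
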